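\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^{3\times 3}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the bending-torsion $\Gamma$-limit for curved rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scardia proved that, in the bending scaling, the elastic energy of a thin curved heterogeneous beam $\Gamma$-converges to a Kirchhoff rod functional. We give a short proof of this theorem, compactness included, under the original hypotheses. We do not invoke the geometric rigidity theorem and we construct no approximating rotations. An interior estimate, proved here in under a page, and one identity for the cross-sectional mean of the gradient take their place.
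\end{abstract}

\maketitle

\section{Introduction}

A basic task in the theory of thin elastic bodies is to obtain one- and two-dimensional models as $\Gamma$-limits of three-dimensional nonlinear elasticity. This note simplifies the proof of one such result, the derivation of Kirchhoff's theory for curved rods.

Strings were treated by Acerbi, Buttazzo and Percivale \cite{ABP}, and membranes by Le Dret and Raoult \cite{LDR}. Bending theories came within reach with the geometric rigidity theorem of Friesecke, James and M\"uller \cite{FJM}, who applied it to plates. For straight rods the bending-torsion theory is due to Mora and M\"uller \cite{MM} and to Pantz \cite{P}. Scardia \cite{S} extended it to curved heterogeneous beams. Blanchard and Griso \cite{BG} gave another derivation for curved rods of St Venant--Kirchhoff material, based on a decomposition of the deformation. Later variants allow for microstructure \cite{N}, a Riemannian metric \cite{KS}, or prestrain \cite{CRS,BNS}.

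The beam $\widetilde\Omega_h$ considered in \cite{S} has cross section $hD$ and follows a curve of length $L$ carrying an orthonormal frame $R_0$. Its stored energy density is frame indifferent, vanishes on $SO(3)$ and grows at least quadratically away from it. It may depend measurably on the point and need not be bounded from above. Let $\tilde I^h$ be the energy per unit volume. The main result of \cite{S} has three parts (Theorems 3.3, 3.5 and 3.6 there). Deformations with $\tilde I^h\le Ch^2$ subconverge to an inextensible curve $v$ with an orthonormal frame $R=(v'\,|\,d_2\,|\,d_3)$ of class $W^{1,2}$. The functional
\[
I(v,d_2,d_3)=\frac12\int_0^L Q_2\big(s,R^TR'-R_0^TR_0'\big)\,ds,
\]
with $Q_2$ as in \eqref{Q2} below, is an asymptotic lower bound for $\tilde I^h/h^2$. Finally, this bound is attained. We prove all three parts in Theorems \ref{compact}, \ref{lower} and \ref{upper}. The lower energy scalings in \cite[Section 4]{S} are separate results and are not considered here.

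The derivations known to us start from the rigidity theorem, applied up to the boundary of cells of size $h$, and build from it a field of rotations along the rod. In \cite{S} this requires a rigidity constant that is uniform over curved cells. Rotations of neighbouring cells are then compared to obtain compactness from the Fr\'echet--Kolmogorov criterion, and a second family of difference quotients identifies the strain. In \cite{BG} the rotations are interpolated within $SO(3)$. Three observations allow us to drop these steps.
\begin{enumerate}
\item \emph{No nonlinear estimate is needed near the boundary.} A matrix field that approaches $SO(3)$ in $L^2$ cannot concentrate, so local convergence is already global convergence. The interior estimate that remains (Lemma \ref{interior}) has a short proof.
\item \emph{The cross-sectional mean of the gradient can replace the rotations.} By the symmetry of second derivatives, the derivative along the rod of two columns of this mean is a moment of the oscillation of the gradient across the section. This one identity, \eqref{key}, gives compactness, the regularity of $R$, and the bending-torsion strain.
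\item \emph{The Green--St Venant strain needs no reference rotation.} It is quadratic, so it passes to the limit as the product of a strongly and a weakly convergent sequence.
\end{enumerate}
The last two points shorten the argument also for a reader who takes the rigidity theorem for granted and skips the proof of Lemma \ref{interior}.

Several ingredients are borrowed. Lemma \ref{interior} is a weak form of the theorem of \cite{FJM}, and its proof follows theirs in part (see Remark \ref{credit}). The symmetry of second derivatives is used in \cite{MM,S} to identify the strain, though not to prove compactness. The limit of the Green--St Venant strain is computed in \cite{BG} with the help of a rotation field. Our change of variables turns the beam into a straight one with a prestrain of order $h$, as studied in \cite{CRS,BNS}. The recovery ansatz is that of \cite{MM,S}, and the parametrization of frames by $R^TR'$ is standard (see, e.g., \cite{NR}).

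Section 2 fixes the setting and lists the classical facts that we use. Section 3 contains the three theorems and their proofs.

\section{Notation and formulation of the problem}

Let $\gamma\in C^2([0,L];\R^3)$ be a simple curve parametrized by arc length, and let $R_0\in C^1([0,L];SO(3))$ satisfy $R_0e_1=\gamma'$. Let $D\subset\R^2$ be a bounded connected open set with Lipschitz boundary, and $\Omega:=(0,L)\times D$. (The normalizations of $D$ made in \cite{S} are not needed.) For $z=(s,\xi,\zeta)\in\Omega$ we write
\[
p:=(0,\xi,\zeta)^T,\qquad \partial_2:=\partial_\xi,\quad \partial_3:=\partial_\zeta,\qquad
\nabla_h y:=\big(\partial_sy\,\big|\,h^{-1}\partial_2y\,\big|\,h^{-1}\partial_3y\big).
\]
The thickness $h$ is always so small that $\Psi^h(z):=\gamma(s)+hR_0(s)p$ is a $C^1$ diffeomorphism of $\overline\Omega$ onto its image. The beam is $\widetilde\Omega_h:=\Psi^h(\Omega)$.

Matrices carry the Frobenius norm. We set
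\[
\rho(F):=\dist(F,SO(3)),\qquad E(F):=\tfrac12(F^TF-\Id).
\]
The function $\rho$ is $1$-Lipschitz, and
\begin{equation}\label{rho}
|F|\le\sqrt3+\rho(F),\qquad |E(F)|\le\rho(F)+\tfrac12\rho(F)^2 .
\end{equation}

The density $W:\Omega\times\M\to[0,+\infty]$ is a Carath\'eodory function. As in \cite{S}, there are $\delta,C_1,C_2>0$ such that, for a.e.\ $z$:
\begin{itemize}
\item[(i)] $W(z,\cdot)$ is of class $C^2$ on $\{\rho<\delta\}$;
\item[(ii)] $|\partial_F^2W(z,F)[G,G]|\le C_1|G|^2$ whenever $\rho(F)<\delta$ and $G$ is symmetric, and $\partial_F^2W$ is a Carath\'eodory function on $\Omega\times\{\rho<\delta\}$;
\item[(iii)] $W(z,RF)=W(z,F)$ for all $F\in\M$ and $R\in SO(3)$;
\item[(iv)] $W(z,\cdot)=0$ on $SO(3)$;
\item[(v)] $W(z,F)\ge C_2\,\rho(F)^2$ for all $F\in\M$.
\end{itemize}
For $\tilde v\in W^{1,2}(\widetilde\Omega_h;\R^3)$ the energy is
\[
\tilde I^h(\tilde v):=\frac1{h^2}\int_{\widetilde\Omega_h}W\big((\Psi^h)^{-1}(x),\nabla\tilde v(x)\big)\,dx .
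\]

We straighten the beam once and for all. With $K_0:=R_0^TR_0'$ and the bounded field $\Lambda:=(K_0p\,|\,0\,|\,0)$ we have $\nabla_h\Psi^h=R_0(\Id+h\Lambda)$, and $J^h:=\det(\Id+h\Lambda)\to1$ uniformly. To a deformation $\tilde v^h$ we associate
\[
y^h:=\tilde v^h\circ\Psi^h,\qquad Y^h:=\nabla_hy^h,\qquad F^h:=(\nabla\tilde v^h\circ\Psi^h)R_0 .
\]
Setting $\widehat W(z,F):=W(z,FR_0^T(s))$, we obtain
\begin{equation}\label{straight}
Y^h=F^h+hF^h\Lambda,\qquad \frac1{h^2}\tilde I^h(\tilde v^h)=\frac1{h^2}\int_\Omega\widehat W(z,F^h)\,J^h\,dz .
\end{equation}
Finally, let $Q_3(z,G):=\partial_F^2W(z,\Id)[G,G]$ and $q(z,G):=Q_3(z,R_0(s)GR_0^T(s))$.

\begin{lem}\label{taylor}
For a.e.\ $z\in\Omega$:
\begin{itemize}
\item[(a)] $q(z,G)=q(z,\sym G)$ and $2C_2|\sym G|^2\le q(z,G)\le C_1|\sym G|^2$;
\item[(b)] $\widehat W(z,F)\le\frac12C_1\rho(F)^2$ if $\rho(F)<\min\{\delta,1\}$;
\item[(c)] $\widehat W(z,F)=\big(\frac12+o(1)\big)\,q(z,E(F))$ as $\rho(F)\to0$.
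\end{itemize}
\end{lem}

\begin{proof}
Since $\Id$ minimizes $W(z,\cdot)$, the form $q(z,\cdot)$ is nonnegative. By (iv) it vanishes on skew matrices, so it depends only on $\sym G$. If $\rho(F)<1$, polar decomposition gives $F=Q(\Id+S)$ with $Q\in SO(3)$, $S$ symmetric, $|S|=\rho(F)$ and $E(F)=S+\frac12S^2$. By (iii), $\widehat W(z,F)=W(z,\Id+R_0SR_0^T)$. Taylor's formula and (ii) give (b) and the upper bound in (a). They also give $\widehat W(z,F)=\frac12q(z,S)+o(|S|^2)$. With (v) this yields the lower bound in (a), and then (c).
\end{proof}

Besides the basic theory of Sobolev spaces and Piola's identity $\operatorname{div}\cof\nabla w=0$, we use three classical facts. Here $B_r\subset\R^3$ is the ball of radius $r$ centred at $0$.

\smallskip
\noindent(A) \emph{Maximal functions} (see \cite[Section 6.6]{EG}, \cite{H}). The Hardy--Littlewood maximal operator $M$ is bounded on $L^2(\R^3)$. If $u\in W^{1,2}(B_2;\R^3)$ and $|\nabla u|$ is extended by zero, then for $x,x'\in B_2$ outside a null set
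\[
|u(x)-u(x')|\le C|x-x'|\big(M|\nabla u|(x)+M|\nabla u|(x')\big).
\]

\noindent(B) \emph{Harmonic functions.} If $T\in L^2(B_2)$ is harmonic, then $|T|+|\nabla T|\le C\|T\|_{L^1(B_2)}$ in $B_1$. By expansion in homogeneous harmonic polynomials, the mean of $|T|^2$ over $B_r$, $r\le2$, equals $|T(0)|^2+\sum_{n\ge1}c_nr^{2n}$ with $c_n\ge0$.

\smallskip
\noindent(C) \emph{Korn's lemma in the plane.} If $\psi\in W^{1,2}_\loc(D;\R^2)$ and $\sym\nabla\psi\in L^2(D)$, then $\psi\in W^{1,2}(D;\R^2)$. This follows from the identity, valid in any dimension,
\begin{equation}\label{second}
\partial_i\partial_j\psi_k=\partial_iS_{jk}+\partial_jS_{ik}-\partial_kS_{ij},\qquad S=\sym\nabla\psi,
\end{equation}
and from J.-L.~Lions' lemma: a distribution on $D$ with gradient in $W^{-1,2}(D)$ lies in $L^2(D)$ (see \cite{ACM}).

\section{Derivation of the bending-torsion theory for curved rods}

Throughout, $h$ runs through an arbitrary positive sequence tending to $0$, and subsequences are not relabelled.

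\subsection{Compactness}

We begin with the interior estimate.

\begin{lem}\label{interior}
Let $U\subset\R^3$ be open and connected, and let $V\Subset U$ be open. There is $C=C(U,V)$ such that for each $u\in W^{1,2}(U;\R^3)$ some constant matrix $A$ satisfies
\[
\|\nabla u-A\|_{L^2(V)}\le C\|\rho(\nabla u)\|_{L^2(U)}.
\]
\end{lem}

\begin{proof}
Cover $\overline V$ by finitely many balls whose union is connected and whose doubles lie in $U$. If the estimate holds for each ball and its double, then the matrices of two overlapping balls differ by at most $C\|\rho(\nabla u)\|_{L^2(U)}$, so any one of them serves for $V$. By scaling we may therefore take $V=B_1$ and $U=B_2$. Let $f:=\rho(\nabla u)$, extended by zero, and $\eps:=\|f\|_{L^2}$. We may assume that $\eps$ is below a small universal constant, since otherwise $A=0$ works by \eqref{rho}. Norms are taken over $B_2$.

\emph{Step 1: reduction to a harmonic map.} By (A) and \eqref{rho}, $u$ agrees a.e.\ on $B_2\cap\{Mf\le1\}$ with a $C$-Lipschitz map, which we extend to a $C$-Lipschitz map $w$ on $B_2$. The set $\{Mf>1\}$ has measure at most $C\eps^2$, so
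\[
\|\nabla u-\nabla w\|_{L^2}^2\le\int_{\{Mf>1\}}(C+f)^2\,dx\le C\eps^2 .
\]
The map $X\mapsto X-\cof X$ vanishes on $SO(3)$ and is Lipschitz on bounded sets. Hence $\|\nabla w-\cof\nabla w\|_{L^2}\le C\eps$. Let $H$ be the gradient of the harmonic map with the same boundary values as $w$. Both $H$ and $\cof\nabla w$ are divergence free, so
\[
\|\nabla w-H\|_{L^2}^2=\int_{B_2}(\nabla w-\cof\nabla w):(\nabla w-H)\,dx\le C\eps\|\nabla w-H\|_{L^2}.
\]
Thus $\|\nabla u-H\|_{L^2}\le C\eps$, and \eqref{rho} gives $\|E(H)\|_{L^1}\le C\eps$.

\emph{Step 2: the harmonic case.} Put $A:=H(0)$ and $N:=H-A$. Then
\begin{equation}\label{split}
E(H)=T+\tfrac12N^TN,\qquad\text{where } T:=E(A)+\sym(A^TN)\text{ is harmonic.}
\end{equation}
Let $m(r)$ be the mean of $|N|^2$ over $B_r$. Since $N(0)=0$, (B) gives $m(1)\le\frac14m(2)$. Average the trace of \eqref{split} over $B_2$ and over $B_1$, and subtract. The contribution of $T$ cancels by the mean value property, and we get
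\[
\tfrac34m(2)\le m(2)-m(1)\le C\|E(H)\|_{L^1}\le C\eps .
\]
Now \eqref{split} shows that $\|T\|_{L^1}\le C\eps$. By (B), $|T|+|\nabla T|\le C\eps$ in $B_1$. The field $A^TN$ is a gradient, vanishes at $0$, and has symmetric part $T-E(A)$. So \eqref{second} gives $|A^TN|\le C\eps$ in $B_1$. As $|E(A)|=|T(0)|\le C\eps$ is small, $A$ has a uniformly bounded inverse. Hence $|H-A|\le C\eps$ in $B_1$, and the lemma follows from Step 1.
\end{proof}

\begin{rem}\label{credit}
Step 1 is taken from the interior estimate in \cite[Section 3]{FJM}; the use of the cofactor goes back to Reshetnyak \cite{R}. The plan of Step 2, a bound of order $\sqrt\eps$ followed by linearization, is also from \cite{FJM}, where it is carried out with Bochner's identity and Korn's inequality. Here both stages are read off from \eqref{split}. Applying \eqref{second} to harmonic fields is a device of Kondratiev and Oleinik \cite{KO}. For other treatments of the rigidity estimate see \cite{C,CDM,LZ}.
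\end{rem}

The limiting configurations form the class
\[
\mathcal A:=\big\{(v,d_2,d_3)\in W^{2,2}((0,L);\R^3)\times W^{1,2}((0,L);\R^3)^2:\ (v'\,|\,d_2\,|\,d_3)\in SO(3)\text{ a.e.}\big\}.
\]

\begin{thm}\label{compact}
Let $\tilde v^h\in W^{1,2}(\widetilde\Omega_h;\R^3)$ satisfy $\tilde I^h(\tilde v^h)\le Ch^2$. Then there are $(v,d_2,d_3)\in\mathcal A$ and $c^h\in\R^3$ such that, along a subsequence,
\begin{gather*}
y^h-c^h\to v\ \text{ in }W^{1,2}(\Omega;\R^3),\qquad h^{-1}\partial_ky^h\to d_k\ \text{ in }L^2(\Omega;\R^3)\quad(k=2,3),\\
\nabla\tilde v^h\circ\Psi^h\to\overline R:=(v'\,|\,d_2\,|\,d_3)R_0^T\ \text{ in }L^2(\Omega;\M),
\end{gather*}
and $\overline R\in W^{1,2}((0,L);SO(3))$.
\end{thm}

\begin{proof}
By (v), \eqref{rho} and \eqref{straight}, the fields $F^h$ and $Y^h$ are bounded in $L^2(\Omega)$, and
\begin{equation}\label{energy}
\|\rho(F^h)\|_{L^2(\Omega)}+\|Y^h-F^h\|_{L^2(\Omega)}+\|\rho(Y^h)\|_{L^2(\Omega)}\le Ch .
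\end{equation}
Fix $\phi\in C_c^\infty(D)$ with integral $1$, write $\langle X\rangle(s):=\int_DX(s,\xi,\zeta)\,\phi\,d\xi\,d\zeta$, and set
\[
A^h:=\langle Y^h\rangle,\qquad Z^h:=\frac{Y^h-A^h}{h}.
\]
Below, $\omega$ denotes any smooth connected open set with $\operatorname{supp}\phi\subset\omega\Subset D$. These sets exhaust $D$.

\emph{Step 1: $Z^h$ is locally bounded in $L^2$.} For an integer $n$ with $1\le n\le L/h-2$, apply Lemma \ref{interior} with $U=(-1,2)\times D$ and $V=(0,1)\times\omega$ to the map $h^{-1}y^h(h(n+t),\xi,\zeta)$, whose gradient is $Y^h(h(n+t),\xi,\zeta)$. The operator $X\mapsto X-\langle X\rangle$ is bounded on $L^2(V)$ and annihilates constants. Therefore
\[
\int_{nh}^{(n+1)h}\!\!\int_\omega|Y^h-A^h|^2\le C_\omega\int_{(n-1)h}^{(n+2)h}\!\!\int_D\rho(Y^h)^2 .
\]
Summing over $n$ and using \eqref{energy}, we find $\|Z^h\|_{L^2((h,L-2h)\times\omega)}\le C_\omega$. Along a subsequence, $Z^h\wto Z$ in $L^2_\loc(\Omega)$, and $Z\in L^2((0,L)\times\omega)$ for every $\omega$.

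\emph{Step 2: convergence.} For $k=2,3$ we have, in the sense of distributions,
\begin{equation}\label{key}
\partial_s(Y^he_k)=\partial_k(Z^he_1),\qquad\text{and hence}\qquad (A^he_k)'=-\int_DZ^he_1\,\partial_k\phi\,d\xi\,d\zeta .
\end{equation}
Indeed, both sides of the first equation equal $h^{-1}\partial_s\partial_ky^h$. So $A^he_k$ is bounded in $W^{1,2}_\loc(0,L)$. Along a subsequence it converges in $L^2_\loc$ to some $d_k$, with $d_k'=-\int_DZe_1\partial_k\phi\in L^2(0,L)$. Then also $Y^he_k=A^he_k+hZ^he_k\to d_k$ in $L^2_\loc(\Omega)$.

Passing to a further subsequence, $Y^he_k\to d_k$ and $\rho(Y^h)\to0$ a.e.\ in $\Omega$. A rotation is determined by its last two columns, so
\[
Y^h\to R:=(d_2\times d_3\,|\,d_2\,|\,d_3)\ \text{ a.e.},\qquad R\in W^{1,2}((0,L);SO(3)).
\]
By \eqref{rho}, $|Y^h-R|\le\min\{|Y^h-R|,2\sqrt3\}+\rho(Y^h)$. Dominated convergence and \eqref{energy} now give
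\begin{equation}\label{strong}
Y^h\to R,\qquad F^h\to R,\qquad A^h\to R\qquad\text{strongly in }L^2(\Omega).
\end{equation}
In particular $\nabla y^h\to(Re_1\,|\,0\,|\,0)$. Put $v(s):=\int_0^sRe_1\,d\sigma$. The theorem follows from Poincar\'e's inequality and from $\nabla\tilde v^h\circ\Psi^h=F^hR_0^T$.
\end{proof}

\subsection{Bound from below}

For a skew matrix $P$ define
\begin{equation}\label{Q2}
Q_2(s,P):=\inf\Big\{\int_Dq\big(s,\xi,\zeta,(Pp+g\,|\,\partial_2\alpha\,|\,\partial_3\alpha)\big)\,d\xi\,d\zeta:\ g\in\R^3,\ \alpha\in W^{1,2}(D;\R^3)\Big\}.
\end{equation}
This is the quadratic form of \cite{S}. By Lemma \ref{taylor}(a) the infimum may be restricted to a countable dense set of pairs $(g,\alpha)$, so $Q_2$ is measurable. For $(v,d_2,d_3)\in\mathcal A$ and $R:=(v'\,|\,d_2\,|\,d_3)$ let
\[
I(v,d_2,d_3):=\frac12\int_0^LQ_2(s,R^TR'-K_0)\,ds,
\]
and let $I:=+\infty$ outside $\mathcal A$.

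\begin{thm}\label{lower}
Let $\tilde v^h\in W^{1,2}(\widetilde\Omega_h;\R^3)$, and suppose that
\begin{equation}\label{conv}
y^h\to v\ \text{ in }W^{1,2}(\Omega;\R^3),\qquad h^{-1}\partial_ky^h\to d_k\ \text{ in }L^2(\Omega;\R^3)\quad(k=2,3).
\end{equation}
Then $I(v,d_2,d_3)\le\liminf_{h\to0}\tilde I^h(\tilde v^h)/h^2$.
\end{thm}

\begin{proof}
We may assume that the $\liminf$ is a finite limit, and pass to the subsequence found in the proof of Theorem \ref{compact}. We keep the notation of that proof. Then $(v,d_2,d_3)\in\mathcal A$, $R=(v'\,|\,d_2\,|\,d_3)$, and $\rho(F^h)\to0$ a.e. Put
\[
P:=R^TR'-K_0,\qquad G^h:=E(F^h)/h .
\]
By \eqref{rho} and \eqref{energy}, the restriction of $G^h$ to $\{\rho(F^h)\le1\}$ is bounded in $L^2$, and the rest is $O(h)$ in $L^1$. So, along a subsequence, $G^h\wto G$ in $L^1(\Omega)$ with $G\in L^2(\Omega)$.

\emph{Step 1: the limit strain.} Since $F^h-A^h=h(Z^h-F^h\Lambda)$, we have
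\[
G^h-\frac1hE(A^h)=\frac12\sym\big((F^h+A^h)^T(Z^h-F^h\Lambda)\big).
\]
By \eqref{strong}, the right-hand side tends to $\sym(R^TZ-\Lambda)$ in the sense of distributions. The term $E(A^h)/h$ depends only on $s$, and $D$ is connected. Hence, for some symmetric matrix $S(s)$,
\[
G=\sym(R^TZ-\Lambda)+S(s).
\]

We compute the columns of $Z$. Passing to the limit in \eqref{key} gives $\partial_k(Ze_1)=R'e_k$ for $k=2,3$, so $Ze_1=R'p+b(s)$. Next, $Z^he_k=\partial_k\beta^h$ with $\beta^h:=h^{-2}y^h-h^{-1}A^hp$. By Poincar\'e's inequality on each $\omega$, the functions $\beta^h-\langle\beta^h\rangle$ are bounded in $L^2_\loc(\Omega)$. A weak limit point $\beta$ satisfies $Ze_k=\partial_k\beta$. With $g:=R^Tb+Se_1$ and $\alpha:=R^T\beta+Sp$ we obtain
\[
G=\sym(Pp+g\,|\,\partial_2\alpha\,|\,\partial_3\alpha).
\]
For a.e.\ $s$ we have $\alpha(s,\cdot)\in W^{1,2}_\loc(D;\R^3)$ and $G(s,\cdot)\in L^2(D)$. For $j,k\in\{2,3\}$,
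\[
2G_{jk}=\partial_j\alpha_k+\partial_k\alpha_j,\qquad 2G_{1k}=\partial_k\alpha_1+(Pp+g)_k .
\]
So (C), applied to $(\alpha_2,\alpha_3)$ and to $(\alpha_1,0)$, shows that $\alpha(s,\cdot)\in W^{1,2}(D;\R^3)$. Thus $(g(s),\alpha(s,\cdot))$ is admissible in \eqref{Q2}, and
\begin{equation}\label{relax}
\frac12\int_\Omega q(z,G)\,dz\ge I(v,d_2,d_3).
\end{equation}

\emph{Step 2: the energy.} Fix $\theta\in(0,1)$. Let $\Omega_m$ be the set of points $z$ at which
\[
h^{-2}\,\widehat W(z,F^h)J^h\ge\frac\theta2\,q(z,G^h)\qquad\text{for all $h\le1/m$ in our sequence.}
\]
By Lemma \ref{taylor}(c), these sets increase to a set of full measure. The functional $X\mapsto\int_{\Omega_m}q(z,X)\,dz$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1$. It is therefore weakly lower semicontinuous. Since $W\ge0$, \eqref{straight} gives
\[
\lim_{h\to0}\frac1{h^2}\tilde I^h(\tilde v^h)\ge\frac\theta2\int_{\Omega_m}q(z,G)\,dz .
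\]
Let $m\to\infty$ and $\theta\to1$, and use \eqref{relax}.
\end{proof}

\subsection{Bound from above}

It remains to show that the lower bound is attained.

\begin{thm}\label{upper}
For every $(v,d_2,d_3)\in\mathcal A$ there are $\tilde v^h\in W^{1,2}(\widetilde\Omega_h;\R^3)$ such that \eqref{conv} holds and $\tilde I^h(\tilde v^h)/h^2\to I(v,d_2,d_3)$.
\end{thm}

\begin{proof}
For a skew field $K(s)$ and vector fields $g(s)$, $\alpha(z)$ write
\[
\Phi(K,g,\alpha):=\frac12\int_\Omega q(z,X)\,dz,\qquad X:=\big((K-K_0)p+g\,\big|\,\partial_2\alpha\,\big|\,\partial_3\alpha\big).
\]
By Lemma \ref{taylor}(a), $\Phi$ is continuous under $L^2$ convergence of $K$, $g$, $\partial_2\alpha$ and $\partial_3\alpha$. Let $R:=(v'\,|\,d_2\,|\,d_3)$ and $K:=R^TR'$.

\emph{Step 1: regular data.} Suppose that $R$, $g$ and $\alpha$ are of class $C^1$ up to the boundary. Define $\tilde v^h$ by
\[
y^h:=v+hRp+h\int_0^sRg\,d\sigma+h^2R\alpha .
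\]
Then, uniformly on $\Omega$,
\[
Y^h=R\big(\Id+h(Kp+g\,|\,\partial_2\alpha\,|\,\partial_3\alpha)\big)+O(h^2),\qquad F^h=R(\Id+hX)+O(h^2).
\]
Thus \eqref{conv} holds, $\rho(F^h)\le Ch$, and $E(F^h)/h\to\sym X$. By Lemma \ref{taylor} and dominated convergence, $\tilde I^h(\tilde v^h)/h^2\to\Phi(K,g,\alpha)$.

\emph{Step 2: approximation.} Now let $(v,d_2,d_3)\in\mathcal A$ be arbitrary, and fix $\eta>0$. Choose pairs $(g_n,\alpha_n)$, with $\alpha_n$ smooth on $\overline D$, that are dense in $\R^3\times W^{1,2}(D;\R^3)$. Let $f_n(s)$ be the integral in \eqref{Q2} for $(g_n,\alpha_n)$ and $P=K(s)-K_0(s)$. Then $f_n\in L^1(0,L)$ and $\inf_nf_n=Q_2(\cdot,K-K_0)$ a.e. Hence, for $m$ large,
\[
\Big|\frac12\int_0^L\min_{n\le m}f_n\,ds-I(v,d_2,d_3)\Big|<\eta .
\]
Partition $(0,L)$ into measurable sets $T_1,\dots,T_m$ such that the minimum equals $f_n$ on $T_n$. The first term above is then the value of $\Phi(K,\cdot,\cdot)$ at $\sum_{n\le m}1_{T_n}(g_n,\alpha_n)$. Approximate each $1_{T_n}$ in $L^2$ by a smooth function, and $K$ by a continuous skew field $\hat K$. This gives smooth $g$ and $\alpha$ with
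\[
|\Phi(\hat K,g,\alpha)-I(v,d_2,d_3)|<\eta,\qquad \|\hat K-K\|_{L^1}<\eta .
\]
Let $\hat R\in C^1([0,L];SO(3))$ solve $\hat R'=\hat R\hat K$ with $\hat R(0)=R(0)$, and put $\hat v(s):=v(0)+\int_0^s\hat Re_1\,d\sigma$. Since $(\hat RR^T)'=\hat R(\hat K-K)R^T$, we have $|\hat R-R|<\eta$ and $|\hat v-v|<L\eta$ on $[0,L]$. Step 1, applied to $\hat v$, $\hat R$, $g$ and $\alpha$, gives deformations with
\[
\limsup_{h\to0}\Big(\|y^h-v\|_{L^2}+\|Y^h-R\|_{L^2}+\big|\tilde I^h(\tilde v^h)/h^2-I(v,d_2,d_3)\big|\Big)\le C\eta ,
\]
where $C$ depends only on $\Omega$. Letting $\eta\to0$ slowly enough with $h$ completes the proof.
\end{proof}

\end{document}
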